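\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\T{\mathcal T}
\def\scl{\mathrm{scl}}
\def\ab{\mathrm{ab}}
\def\hgt{\mathrm{ht}}

\title{Quasi-retractions and Higman embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we solve the extension problems for quasimorphisms and for isometric actions in the setting of Higman's embedding theorem. We first show that every finitely generated recursively presented group embeds in a finitely presented group so that every homogeneous quasimorphism extends with the same defect. This embedding preserves the stable commutator length of all elements, which answers a question of Heuer. We then give an embedding along which every isometric action extends, in a way that preserves hyperbolicity and WPD elements. As an application, we obtain a finitely presented group with no universal acylindrical action.
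\end{abstract}
\maketitle

\section{Introduction}

\subsection{Quasi-retracts and Higman embeddings}

A function $\phi:G\to\R$ on a group $G$ is a \textit{quasimorphism} if its \textit{defect}
$$D(\phi):=\sup_{g,h\in G}|\phi(g)+\phi(h)-\phi(gh)|$$
is finite. It is \textit{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $g\in G$ and $n\in\Z$. When $G$ is a subgroup of a group $\Gamma$, one would like to extend the quasimorphisms of $G$, and its actions on metric spaces, to $\Gamma$. The first problem was studied by Hull-Osin \cite{HO13} and the second by Abbott-Hume-Osin \cite{AHO20}. Both papers obtain extensions from hyperbolically embedded subgroups. Tao \cite{Tao25} later gave a more general criterion for quasimorphisms.

In \cite{Wan25}, Wan approached such problems through \textit{quasi-retractions}. These are maps $\Gamma\to G$ which restrict to the identity on $G$ and are multiplicative up to a finite set of defects. His idea is that an exact retraction is more than one needs. Quasimorphisms pull back because they are bounded on the defects, and quasi-actions pull back as soon as the defects move points a bounded distance \cite[Lemma 1.8]{Wan25}.

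We are interested in the case when $\Gamma$ is finitely presented. By Higman's theorem \cite{Hig61}, a finitely generated group $G$ embeds in such a group exactly when it is recursively presented. Olshanskii \cite{Ols97} showed that $G$ can be made undistorted, and Wagner \cite{Wag24} showed that it can moreover be made malnormal, with the congruence extension property. However, a hyperbolically embedded subgroup of a finitely presented group is finitely presented \cite[Chapter 4]{DGO17}, and so is a quasi-retract \cite[Lemma 3.4]{Wan25}, \cite{Alo94}. Thus neither notion applies to a general Higman embedding.

We retract instead onto a space on which $G$ acts, or onto the real line in the case of a quasimorphism. In such a target, every relator of $G$ bounds a disc made of uniformly small triangles, however long the relator is. The subgroups carried by these triangles play a role similar to that of Wan's defects. They are infinite, but we can make them uniformly bounded. We can then conjugate them all to a single subgroup, and this produces a finite presentation.

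\subsection{Extension of quasimorphisms}

For $g\in[G,G]$, let $\mathrm{cl}_G(g)$ be the least number of commutators with product $g$. The \textit{stable commutator length} of $g$ is $\scl_G(g):=\lim_n \mathrm{cl}_G(g^n)/n$. One sets $\scl_G(g):=\scl_G(g^n)/n$ if $g^n\in[G,G]$ for some $n\ge1$, and $\scl_G(g):=\infty$ if there is no such $n$. Homomorphisms do not increase $\scl$, and embeddings often decrease it. Heuer raised the following question.

\begin{question}\cite[Question 1.1]{Heu19}\label{Que: Heuer}
Given a finitely generated recursively presented group $G$ and $g\in G$, can $G$ be mapped to a finitely presented group so that the stable commutator length of $g$ is unchanged?
\end{question}

Our first result gives a positive answer. The map can be chosen injective and independent of $g$.

\begin{theorem}\label{IntroThm: Isometric}
Let $G$ be a finitely generated recursively presented group. Then $G$ embeds in a finitely presented group $\Gamma$ with the following properties.
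\begin{enumerate}
    \item Every homogeneous quasimorphism on $G$ extends to a homogeneous quasimorphism on $\Gamma$ with the same defect.
    \item $\scl_\Gamma(g)=\scl_G(g)$ for all $g\in G$.
\end{enumerate}
\end{theorem}

\begin{remark}
No computability assumption is made on the quasimorphisms. One group $\Gamma$ serves for all of them, although there are usually uncountably many.
\end{remark}

\subsection{Extension of actions}

All actions in this paper are by isometries, and hyperbolic spaces are geodesic. Let $G\le W$. Following \cite{AHO20}, an action $W\curvearrowright Y$ \textit{extends} an action $G\curvearrowright X$ if there is a coarsely $G$-equivariant quasi-isometric embedding $\iota:X\to Y$. We call $X$ a \textit{quasi-retract} of $Y$ if, in addition, $\iota$ has a left inverse which is coarsely Lipschitz and coarsely $G$-equivariant.

In our second result the generating set $S$ may be countably infinite. An action $G\curvearrowright X$ is \textit{$S$-bounded} if $\sup_{s\in S}d(o,so)<\infty$ for some $o\in X$. Every action is $S$-bounded when $S$ is finite.

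\begin{theorem}\label{IntroThm: Actions}
Let $G=\langle S\mid R\rangle$ be a recursive presentation. Then $G$ embeds as a malnormal subgroup in a finitely presented group $W$ with the following properties.
\begin{enumerate}
    \item Every $S$-bounded action of $G$ on a metric space $X$ extends to an action of $W$ on a connected graph $Y$.
    \item If $X$ is hyperbolic, then $Y$ can be chosen so that $Y$ is hyperbolic, $X$ is a quasi-retract of $Y$, and every loxodromic WPD element for $G\curvearrowright X$ is a loxodromic WPD element for $W\curvearrowright Y$.
\end{enumerate}
\end{theorem}

\begin{remark}
For finite $S$, applying (1) to the Cayley graph shows that $G$ is undistorted in $W$. The existence of a malnormal undistorted Higman embedding is due to Wagner \cite{Wag24}. Our proof does not use his construction, and it needs only the statement of Higman's theorem.
\end{remark}

\subsection{Universal acylindrical actions}

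An element of a group is \textit{generalized loxodromic} if it is loxodromic for some acylindrical action on a hyperbolic space. Such an action is \textit{universal} if every generalized loxodromic element is loxodromic for it. Osin \cite[Section 6]{Osi16} asked whether every finitely generated group has a universal acylindrical action. Abbott \cite{Abb16} showed that Dunwoody's inaccessible group has none; see also \cite{AH20} for small cancellation examples. These groups are not finitely presented. To our knowledge, the following case has remained open.

\begin{question}\label{Que: Universal}
Does every finitely presented group have a universal acylindrical action?
\end{question}

Theorem \ref{IntroThm: Actions} leads to a negative answer.

\begin{theorem}\label{IntroThm: Universal}
There is a finitely presented group with no universal acylindrical action.
\end{theorem}

Abbott-Balasubramanya-Osin \cite{ABO19} constructed a finitely presented group with no largest acylindrical action. A largest action is universal, so Theorem \ref{IntroThm: Universal} strengthens their result.

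\subsection*{Structure of the paper}
Section \ref{sec: Prelim} fixes notation and collects some tools for building quasimorphisms. In Section \ref{sec: Embedding}, we construct the group $W$. In Section \ref{sec: QM}, we first extend quasimorphisms to $W$ with a controlled loss in the defect, and then remove the loss to obtain Theorem \ref{IntroThm: Isometric}. In Section \ref{sec: Actions}, we build quasi-retractions between graphs and prove Theorems \ref{IntroThm: Actions} and \ref{IntroThm: Universal}.

\section{Preliminaries}\label{sec: Prelim}

\subsection{Definitions and notations}

A presentation $\langle S\mid R\rangle$ is \textit{recursive} if $S$ is finite or indexed by $\N$, and $R$ is recursively enumerable. We use Higman's theorem in the following form.

\begin{theorem}\cite{HNN49,Hig61}\label{Thm: Higman}
Every group with a recursive presentation embeds in a finitely presented group.
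\end{theorem}

A subgroup $G\le W$ is \textit{malnormal} if $G\cap wGw^{-1}=\{1\}$ whenever $w\in W\setminus G$. We write $F(V)$ for the free group on a set $V$. Edges of graphs have length one, and we identify a graph with its vertex set.

We refer to \cite{Ser80} for Bass-Serre theory. All our trees are of the following kind.

\begin{defn}
Let $A\le\Lambda$. A \textit{$(\Lambda,A)$-tree} is a tree $T$ with an action of $\Lambda$ and a vertex $z_0$ with stabilizer $A$, such that each edge has exactly one endpoint in $\Lambda z_0$. The vertices in $\Lambda z_0$ are called \textit{big} and the others are called \textit{small}.

A \textit{star system} in $T$ is a pair $(P,N)$ with the following properties:
\begin{itemize}
    \item[(i)] $P\le \Lambda$, and $N$ is a nonempty $(P\cap A)$-invariant set of neighbors of $z_0$;
    \item[(ii)] the union $Z(P,N)$ of the $P$-translates of the edges from $z_0$ to $N$ is connected.
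\end{itemize}
\end{defn}

Thus $Z(P,N)$ is a subtree whose set of small vertices is $PN$. By (i), the neighbors in $Z(P,N)$ of a big vertex $pz_0$, $p\in P$, are exactly the elements of $pN$.

\subsection{Elementary properties of quasimorphisms}

The following facts can be found in \cite[Chapter 2]{Cal09}. The last one is Bavard's duality theorem \cite{Bav91}.

\begin{fact}\label{Fact: QM}
\begin{enumerate}
    \item\label{homog} For a quasimorphism $f$, the \textit{homogenization} $\bar f(g):=\lim_n f(g^n)/n$ is a homogeneous quasimorphism with $|f-\bar f|\le D(f)$ and $D(\bar f)\le 2D(f)$.
    \item\label{comm} A homogeneous quasimorphism $\phi$ is invariant under conjugation, is additive on commuting elements, and satisfies $|\phi([g,h])|\le D(\phi)$.
    \item\label{bavard} For $g\in[G,G]$, the number $2\,\scl_G(g)$ is the supremum of $\phi(g)$ over all homogeneous quasimorphisms $\phi$ on $G$ with $D(\phi)\le1$.
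\end{enumerate}
\end{fact}

Homogenization may double the defect. The next lemma lets us halve it beforehand. It follows the argument behind Bavard's theorem.

\begin{lemma}\label{Lem: Half}
Let $\phi$ be a homogeneous quasimorphism on $G$. Then there is a quasimorphism $f$ with $\bar f=\phi$, $D(f)\le D(\phi)/2$ and $f(g^{-1})=-f(g)$ for all $g\in G$.
\end{lemma}
\begin{proof}
Denote $D=D(\phi)$. Let $C_1$ and $C_2$ be the real vector spaces with bases $\{[g]:g\in G\}$ and $G\times G$, equipped with their $\ell^1$-norms. Define $\partial:C_2\to C_1$ by $\partial(g,h)=[g]+[h]-[gh]$, and extend $\phi$ linearly to $C_1$.

\begin{claim}
$|\phi(\partial z)|\le \frac D2\|z\|+\frac{3D}2\|\partial z\|$ for all $z\in C_2$.
\end{claim}
\begin{proof}[Proof of Claim]
By scaling and continuity, we may assume that $z$ is integral. View $z$ as a collection of $\|z\|$ oriented triangles with sides labeled by elements of $G$. Glue in pairs the sides which cancel in $\partial z$. The result is a compact oriented surface with $\|\partial z\|$ boundary edges.

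Consider a component of genus $p$ with $k\ge1$ boundary circles, $n_2$ triangles and $n_1$ boundary edges. Let $g_1,\dots,g_k$ be the elements read along its boundary circles. A product of conjugates of the $g_i$ is a product of $p$ commutators. So Fact \ref{Fact: QM} (\ref{comm}) gives
$$\Big|\sum_i\phi(g_i)\Big|\le\max\{0,2p+k-2\}\,D.$$
By computing the Euler characteristic, $2p+k-2\le\frac{3n_2+n_1}2-n_2=\frac{n_2+n_1}{2}$. The contribution of the $n_1$ boundary edges to $\phi(\partial z)$ differs from $\sum_i\phi(g_i)$ by at most $n_1D$. Summing over the components proves the Claim.
\end{proof}

Apply the Hahn-Banach theorem to the functional $(z,\partial z)\mapsto\phi(\partial z)$ on the graph of $\partial$ in $C_2\oplus C_1$. We obtain functions $\omega$ on $G\times G$ and $\eta$ on $G$ with $|\omega|\le D/2$, $|\eta|\le 3D/2$ and $\phi(\partial z)=\omega(z)+\eta(\partial z)$. Then $f_0:=\phi-\eta$ has defect at most $D/2$ and homogenization $\phi$. Take $f(g):=\frac12(f_0(g)-f_0(g^{-1}))$.
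\end{proof}

\begin{lemma}\label{Lem: Normalize}
Let $G$ be generated by a finite set $S$. There is a constant $\kappa_G$ such that for every homogeneous quasimorphism $\phi$ on $G$, some homomorphism $\chi:G\to\R$ satisfies $\max_{s\in S}|\phi(s)-\chi(s)|\le\kappa_GD(\phi)$.
\end{lemma}
\begin{proof}
Let $U\le\R^S$ be the span of the exponent vectors of all relators. Then $U^\perp$ consists of the restrictions to $S$ of the homomorphisms $G\to\R$. Choose relators $r_1,\dots,r_k$ whose exponent vectors span $U$. Pairing with these vectors gives an injective linear map $\R^S/U^\perp\to\R^k$. The $i$-th coordinate of the image of $\phi|_S$ has absolute value at most $|r_i|D(\phi)$. The lemma follows since these spaces are finite-dimensional.
\end{proof}

\subsection{Quasimorphisms from trees}

Summing local contributions along geodesics in a tree is a standard way to build quasimorphisms; compare \cite{Rol09,HO13,BBFIPP14}. We need the following version.

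A \textit{turn function} on a $(\Lambda,A)$-tree is an $A$-invariant function $b(x,y)$ of two neighbors of $z_0$ such that $b(x,y)=-b(y,x)$. Its \textit{defect} is the supremum of $|b(x,y)+b(y,w)+b(w,x)|$. By translation, $b$ assigns a number to each path of length two whose middle vertex is big. For small vertices $x,y$, let $\beta(x,y)$ be the sum of these numbers over the big vertices of the geodesic from $x$ to $y$. The function $\beta$ is $\Lambda$-invariant and antisymmetric.

\begin{lemma}\label{Lem: Turn}
Let $b$ be a turn function of defect at most $D$, and let $o$ be a small vertex. Then $\Phi(\gamma):=\beta(o,\gamma o)$ is a quasimorphism on $\Lambda$ with $D(\Phi)\le D$. It is bounded on the stabilizer of each small vertex.
\end{lemma}
\begin{proof}
Three small vertices $x,y,w$ span a tripod. In the sum $\beta(x,y)+\beta(y,w)+\beta(w,x)$, all terms cancel except those at the center. So the sum vanishes if the center is small, and it has absolute value at most $D$ if the center is big. Taking $(x,y,w)=(o,\gamma o,\gamma\gamma'o)$ gives $D(\Phi)\le D$. If $\gamma$ fixes a small vertex $w$, then $\beta(\gamma o,w)=-\beta(w,o)$, and hence $|\Phi(\gamma)|\le D$.
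\end{proof}

The next lemma is closely related to the results of Chen-Heuer \cite{CH19} on vertex groups. We give a direct proof, since a crude constant is enough for us.

\begin{lemma}\label{Lem: VertexExt}
Let $T$ be a $(\Lambda,A)$-tree. Let $\phi$ be a homogeneous quasimorphism on $A$ which vanishes on the stabilizer of each edge at $z_0$. Then $\phi$ extends to a homogeneous quasimorphism on $\Lambda$ which has defect at most $14D(\phi)$ and vanishes on the stabilizer of each small vertex.
\end{lemma}
\begin{proof}
For each $\gamma\in\Lambda$, attach a new small vertex $o_\gamma$ to $\gamma z_0$. Choose a representative in each $A$-orbit of neighbors of $z_0$, one of them being $o_1$. For a neighbor $x$, let $A_x$ be the set of elements of $A$ which send the representative of $Ax$ to $x$. This is a left coset of an edge stabilizer. Define $b(x,y)$ to be the average of the supremum and the infimum of $\phi$ on $A_x^{-1}A_y$.

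The function $b$ is $A$-invariant and antisymmetric. Since $\phi$ vanishes on edge stabilizers, $|b(x,y)-\phi(g^{-1}h)|\le2D(\phi)$ for any $g\in A_x$ and $h\in A_y$. So $b$ is a turn function of defect at most $7D(\phi)$. Moreover, $\beta(o_1,go_1)=\phi(g)$ for $g\in A$. Now apply Lemma \ref{Lem: Turn} with $o=o_1$ and homogenize.
\end{proof}

\section{The embedding}\label{sec: Embedding}

Fix a recursive presentation $G=\langle S\mid R\rangle$ with $S\ne\emptyset$. For each $s\in S$, add a generator $\bar s$ and a relator $s\bar s$, and replace $s^{-1}$ by $\bar s$ in the other relators. Lengthen any relator of length less than two by a word $s\bar s$. This does not change which actions are $S$-bounded. So we may assume that $R$ is a computable infinite sequence of positive words of length at least two, with repetitions allowed, and that every generator occurs in it.

In this section, we construct a chain of groups
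$$G\le H\le W_0\le W_1\le W$$
in which each group is a vertex group of a splitting of the next one, and $W$ is finitely presented.

\subsection{Tiles}\label{subsec: Tiles}

Let $r=s_1\cdots s_\ell$ be a term of $R$. Denote $p_j=s_1\cdots s_j\in G$. Since $p_\ell=p_0=1$, we may take $j\in\Z/\ell\Z$. Divide the cylinder $(\R/\ell\Z)\times[0,\ell]$ into unit squares with corners $(j,i)$, and attach one $2$-cell along the circle $i=0$. This is a regular cell decomposition of a disc whose boundary is the circle $i=\ell$. Let $\Delta_r$ be its barycentric subdivision.

The triangles of all the discs $\Delta_r$ are called \textit{tiles}, and $\T$ denotes the set of tiles. A vertex of $\Delta_r$ has \textit{type} $1$, $2$ or $3$ if it is the barycenter of a cell of dimension $0$, $1$ or $2$, respectively. Each tile has one vertex of each type. We orient each edge from the smaller type to the larger one, so that it has a type $\mu\in\{12,23,13\}$.

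For each vertex of $\Delta_r$, choose a corner $(j,i)$ of the corresponding cell and call it the \textit{position} of the vertex. For the midpoint of the boundary segment $[j-1,j]\times\{\ell\}$ we choose $(j,\ell)$. The positions $(j,i)$ and $(j',i')$ of two vertices of a tile are corners of a common $2$-cell. Hence
\begin{equation}\label{Equ: Position}
    i=i'=0,\qquad\text{or}\qquad |i-i'|\le1\ \text{ and }\ j-j'\in\{0,\pm1\}.
\end{equation}

Let $V$ consist of a letter $a$ together with one letter for each interior vertex of each disc. Define
$$H:=G*F(V),\qquad V_+:=V\cup\{1\}\subset H.$$
We label the vertices of the discs by elements of $H$. An interior vertex is labeled by its own letter. A boundary vertex with position $(j,\ell)$ is labeled by $p_j$ if it has type $1$, and by $p_ja$ if it has type $2$.

The \textit{value} of an edge from a vertex labeled $x$ to a vertex labeled $y$ is $x^{-1}y$. Thus the two halves of the segment $[j-1,j]\times\{\ell\}$ have values $s_ja$ and $a$. We give these two edges the \textit{symbols} $e_{s_j}$ and $e_*$, respectively, and we give each interior edge a symbol of its own. Let $E$ be the set of symbols. Edges with the same symbol have the same type and the same value. We write $e_\mu(t)$ for the symbol of the side of type $\mu$ of a tile $t$.

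\begin{lemma}\label{Lem: Presentation}
Sending each symbol to its value defines an isomorphism
$$\langle E\mid e_{12}(t)e_{23}(t)=e_{13}(t),\ t\in\T\rangle\to H.$$
\end{lemma}
\begin{proof}
Let $H'$ be the group on the left. The values satisfy its relations, so we have a homomorphism $\alpha:H'\to H$.

Since $\Delta_r$ is simply connected, every edge loop in it reads the identity of $H'$. In particular, this holds for the boundary loop, which reads $(e_{s_1}e_*^{-1})\cdots(e_{s_\ell}e_*^{-1})$. For a vertex $\xi$ of $\Delta_r$, let $w(\xi)\in H'$ be the element read along any edge path from $(0,\ell)$ to $\xi$. Then we can define $\alpha':H\to H'$ by $s\mapsto e_se_*^{-1}$, by $a\mapsto e_*$, and by sending the letter of an interior vertex $\xi$ to $w(\xi)$.

For every vertex $\xi$, the map $\alpha$ sends $w(\xi)$ to the label of $\xi$, and $\alpha'$ sends this label back to $w(\xi)$. It follows that $\alpha'\alpha$ fixes each symbol and that $\alpha\alpha'$ fixes each element of $S\cup V$.
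\end{proof}

From now on we identify symbols with their values. For a tile $t$, let $K_t\le H$ be the subgroup generated by the three elements $e_\mu(t)$.

Let $T_H$ be the graph with vertex set $H/G\sqcup H$ in which $hG$ is joined to $hv$ for all $h\in H$ and $v\in V_+$. This is the Bass-Serre tree of the graph of groups with vertex groups $G$ and $\{1\}$ and one edge for each element of $V_+$. It is an $(H,G)$-tree with $z_0=G$. The neighbors of $z_0$ are the distinct elements $gv$ with $g\in G$ and $v\in V_+$. In particular, every label is a neighbor of $z_0$.

\begin{lemma}\label{Lem: TileGroup}
Let $t$ be a tile whose vertices of types $1,2,3$ have labels $x_1,x_2,x_3$.
\begin{enumerate}
    \item\label{free} The group $K_t$ is free on $e_{12}(t)$ and $e_{13}(t)$, and it meets every conjugate of $G$ trivially.
    \item\label{star} The pair $P_t:=x_1K_tx_1^{-1}$, $N_t:=\{x_1,x_2,x_3\}$ is a star system in $T_H$, and $P_tN_t=x_1K_t$.
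\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{free}) The retraction $H\to F(V)$ sends $x_1,x_2,x_3$ to three distinct elements $v_1,v_2,v_3\in V_+$. The elements $v_1^{-1}v_2$ and $v_1^{-1}v_3$ are independent in the abelianization of $F(V)$, so they freely generate a free group. Hence $K_t$ is free on $x_1^{-1}x_2$ and $x_1^{-1}x_3$, and the retraction is injective on $K_t$. On the other hand, the retraction kills every conjugate of $G$.

(\ref{star}) By (\ref{free}), $P_t\cap G=\{1\}$. The generators $x_2x_1^{-1}$ and $x_3x_1^{-1}$ of $P_t$ send $x_1$ to $x_2$ and $x_3$. So $Z(P_t,N_t)$ is connected and $P_tN_t=P_tx_1=x_1K_t$.
\end{proof}

\subsection{A finitely presented overgroup}

We now make all tiles conjugate to a single one. Let
$$K:=\langle u_{12},u_{23},u_{13}\mid u_{12}u_{23}=u_{13}\rangle,$$
and let $Q_0$ be the free group on letters $q_t$, $t\in\T$. Define
$$W_0:=\langle H*K*Q_0\mid q_tu_\mu q_t^{-1}=e_\mu(t)\text{ for all }t,\mu\rangle.$$
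By Lemma \ref{Lem: TileGroup} (\ref{free}), $W_0$ is the fundamental group of a graph of groups with two vertex groups $H$ and $K$. One edge has trivial group and serves as the maximal tree. For each tile $t$ there is a further edge with group $K_t$ and stable letter $q_t$.

Let $T_0$ be the Bass-Serre tree. It is a $(W_0,H)$-tree. Let $o_K$ be the neighbor of $z_0$ along the maximal tree, so that $o_K$ has stabilizer $K$. The vertices $o_K$ and $q_to_K$, $t\in\T$, represent the distinct $H$-orbits of neighbors of $z_0$. Their stabilizers in $H$ are $\{1\}$ and $K_t$, respectively.

Fix an effective enumeration of the tiles. For $e\in E$, let $t_e$ be the first tile which has a side with symbol $e$. For each type $\mu$, let $L_\mu\le Q_0$ be generated by the elements
\begin{equation}\label{Equ: Basis}
    q_{t_e}^{-1}q_t,\qquad\text{where } t\in\T,\ e=e_\mu(t)\text{ and }t\ne t_e.
\end{equation}

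\begin{lemma}\label{Lem: W0}
$W_0=\langle K*Q_0\mid [L_\mu,u_\mu]=1\text{ for all }\mu\rangle$.
\end{lemma}
\begin{proof}
Use the presentation of $H$ from Lemma \ref{Lem: Presentation}. Its relations are conjugates of the relation of $K$, so they can be dropped. For each symbol $e$ of type $\mu$, eliminate $e$ by means of $e=q_{t_e}u_\mu q_{t_e}^{-1}$. The remaining relations $q_tu_\mu q_t^{-1}=e_\mu(t)$ then say that the elements (\ref{Equ: Basis}) commute with $u_\mu$.
\end{proof}

Killing $K$ defines a retraction $\rho_0:W_0\to Q_0$, which also kills $H$. In particular, $L_\mu$ and $u_\mu$ generate a subgroup $L_\mu\times\langle u_\mu\rangle$ of $W_0$.

The infinitely many relations in Lemma \ref{Lem: W0} follow from finitely many once $u_\mu$ commutes with a finitely generated group containing $L_\mu$. The same mechanism underlies Cornulier's finitely presented wreath products \cite{Cor06}.

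For fixed $\mu$, the elements (\ref{Equ: Basis}) are part of a free basis of $Q_0$. List them effectively as $w_1,w_2,\dots$. Embed $L_\mu$ in a free group $B_\mu=F(y_\mu,y_\mu')$ by $w_k\mapsto y_\mu^ky'_\mu y_\mu^{-k}$. Let $Q_1$ be obtained from $Q_0$ by amalgamating $B_\mu$ along $L_\mu$ for each of the three types. Let $W_1$ be obtained from $W_0$ by amalgamating $B_\mu\times\langle u_\mu\rangle$ along $L_\mu\times\langle u_\mu\rangle$ for each of the three types. By Lemma \ref{Lem: W0},
$$W_1=\langle K*Q_1\mid[B_\mu,u_\mu]=1\text{ for all }\mu\rangle.$$
Hence $Q_1\le W_1$, and killing $K$ defines a retraction $\rho_1:W_1\to Q_1$ which extends $\rho_0$. It follows that $Q_1\cap W_0=Q_0$. We denote by $T_1$ the Bass-Serre tree of this splitting of $W_1$. It is a $(W_1,W_0)$-tree. Let $o_\mu$ be the neighbor of $z_0$ corresponding to the vertex group $B_\mu\times\langle u_\mu\rangle$.

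The group $Q_1$ has a recursive presentation. By Theorem \ref{Thm: Higman}, it embeds in a finitely presented group $Q$. Define
$$W:=W_1*_{Q_1}Q,$$
and let $T_2$ be the corresponding $(W,W_1)$-tree.

\begin{proposition}\label{Prop: W}
The group $W$ is finitely presented, and $G$ is a malnormal subgroup of $W$.
\end{proposition}
\begin{proof}
We have $W=\langle K*Q\mid [y_\mu,u_\mu]=[y'_\mu,u_\mu]=1\text{ for all }\mu\rangle$, which is finitely presented. Since vertex groups embed, $G\le W$.

Let $1\ne g\in G$. We check that $z_0$ is the only vertex fixed by $g$ in each of the four trees. It suffices to show that $g$ fixes no edge at $z_0$.
\begin{itemize}
    \item In $T_H$, edge stabilizers are trivial.
    \item In $T_0$, this follows from Lemma \ref{Lem: TileGroup} (\ref{free}).
    \item In $T_1$, suppose that $g$ lies in a $W_0$-conjugate of $L_\mu\times\langle u_\mu\rangle$. Since $\rho_0(g)=1$, it lies in a $W_0$-conjugate of $\langle u_\mu\rangle\le K$. Then $g$ fixes a small vertex of $T_0$, contrary to the previous item.
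    \item In $T_2$, the element $g$ lies in no $W_1$-conjugate of $Q_1$ because $\rho_1(g)=1$.
\end{itemize}
Now suppose that $w\in W$ and $w^{-1}gw\in G$. Then $g$ fixes $wz_0$ in $T_2$, so $w\in W_1$. Repeating this argument in $T_1$, $T_0$ and $T_H$ gives $w\in G$.
\end{proof}

\section{Extension of quasimorphisms}\label{sec: QM}

\subsection{Extension with a controlled loss}

\begin{proposition}\label{Prop: Loss}
There is an absolute constant $\kappa$ with the following property. Let $\phi$ be a homogeneous quasimorphism on $G$ such that $M:=D(\phi)+\sup_{s\in S}|\phi(s)|$ is finite. Then $\phi$ extends to a homogeneous quasimorphism on $W$ of defect at most $\kappa M$.
\end{proposition}
\begin{proof}
The main step is the extension to $H$.

\begin{claim}
There is a homogeneous extension $\phi_H$ of $\phi$ to $H$ which has defect at most $20M$ and vanishes on every $K_t$.
\end{claim}
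\begin{proof}[Proof of Claim]
Define $h:V_+\to\R$ as follows. Set $h(1)=h(a)=0$. If $v$ is the letter of an interior vertex of $\Delta_r$ with position $(j,i)$, set $h(v)=\frac i\ell\phi(p_j)$. For a neighbor $gv$ of $z_0$ in $T_H$, let $\hgt(gv):=\phi(g)+h(v)$. Then the label $x$ of any vertex with position $(j,i)$ satisfies $\hgt(x)=\frac i\ell\phi(p_j)$, whether or not the vertex is interior.

We have $|\phi(p_j)-\phi(p_{j-1})|\le M$, and therefore $|\phi(p_j)|\le\ell M$. By (\ref{Equ: Position}), any two labels $x,x'$ of one tile satisfy $|\hgt(x)-\hgt(x')|\le2M$.

The formula
$$b_0(gv,g'v'):=\phi(g^{-1}g')+h(v')-h(v)$$
defines a turn function on $T_H$ of defect at most $M$. It differs from $\hgt(g'v')-\hgt(gv)$ by at most $M$. So $|b_0|\le3M$ on $N_t\times N_t$ for every tile $t$. Let $b$ be equal to $b_0$ where $|b_0|>3M$ and to $0$ elsewhere. Then $b$ is a turn function of defect at most $10M$ which vanishes on each $N_t\times N_t$.

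Let $\Phi$ be the quasimorphism given by Lemma \ref{Lem: Turn} for $b$ and the small vertex $1\in H$. For $g\in G$ we have $\Phi(g)=b(1,g)$, so $|\Phi(g)-\phi(g)|\le3M$. Let $k\in K_t$. By Lemma \ref{Lem: TileGroup} (\ref{star}), the geodesic from $x_1$ to $x_1k$ lies in $Z(P_t,N_t)$. At each big vertex $pz_0$, with $p\in P_t$, it passes between two elements of $pN_t$. Hence $\Phi(k)=\beta(x_1,x_1k)=0$. We take $\phi_H=\bar\Phi$.
\end{proof}

By the Claim, Lemma \ref{Lem: VertexExt} applies to $\phi_H$ and $T_0$. It gives a homogeneous extension $\psi_0$ to $W_0$ which vanishes on $K$. Define $\phi_0:=\psi_0-\psi_0\circ\rho_0$. Since $\rho_0$ kills $H$ and $K$, the homogeneous quasimorphism $\phi_0$ still extends $\phi_H$ and vanishes on $K$. It also vanishes on $Q_0$. By Fact \ref{Fact: QM} (\ref{comm}), it vanishes on each $L_\mu\times\langle u_\mu\rangle$.

So Lemma \ref{Lem: VertexExt} applies to $\phi_0$ and $T_1$, and gives an extension $\psi_1$ to $W_1$. Then $\phi_1:=\psi_1-\psi_1\circ\rho_1$ extends $\phi_H$ and vanishes on $Q_1$. Finally, Lemma \ref{Lem: VertexExt} applied to $\phi_1$ and $T_2$ gives an extension to $W$. Its defect is at most $20\cdot 2^2\cdot14^3M$.
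\end{proof}

\subsection{Extension without loss}

In this subsection $S$ is finite. To remove the loss, we spread $G$ diagonally over $m$ commuting copies and attach $W$ along only one of them. That copy carries a fraction $1/m$ of the quasimorphism, so the loss in $W$ is divided by $m$. All copies are conjugate, so the relations of one imply the relations of the others.

Let $\kappa_G$ and $\kappa$ be given by Lemma \ref{Lem: Normalize} and Proposition \ref{Prop: Loss}. Denote $\kappa'=\kappa(1+\kappa_G)$ and fix an integer $m\ge6+10\kappa'$. Let
$$A:=G^m\rtimes\langle\tau\rangle,$$
where $\tau$ has order $m$ and permutes the factors cyclically. Let $G_1\le A$ be the first factor and $\delta:G\to A$ be the diagonal embedding. Identify $G_1$ with the subgroup $G\le W$ and define
$$\Lambda:=A*_{G_1}W.$$
The group $\Lambda$ is obtained from $W$ by adding the generator $\tau$, the relation $\tau^m=1$, and the relations $[s,\tau^ks'\tau^{-k}]=1$ for $s,s'\in S$ and $0<k<m$. So $\Lambda$ is finitely presented.

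\begin{proposition}\label{Prop: NoLoss}
Let $\phi$ be a homogeneous quasimorphism on $G$ with $\max_{s\in S}|\phi(s)|\le\kappa_GD(\phi)$. Then there is a homogeneous quasimorphism $\tilde\phi$ on $\Lambda$ such that $\tilde\phi\circ\delta=\phi$ and $D(\tilde\phi)\le D(\phi)$.
\end{proposition}
\begin{proof}
Denote $D=D(\phi)$. By Proposition \ref{Prop: Loss}, $\phi$ has a homogeneous extension $\psi$ to $W$ with $D(\psi)\le\kappa'D$. Let $f$ be given by Lemma \ref{Lem: Half}. Note that $f(1)=0$ and $|f-\phi|\le D/2$. Define $F:A\to\R$ by
$$F\big((g_1,\dots,g_m)\tau^k\big):=\frac1m\sum_{i=1}^mf(g_i).$$
Then $F(x^{-1})=-F(x)$, $D(F)\le D/2$ and $F\circ\delta=f$. Right multiplication by $c\in G_1$ changes only one coordinate. Hence
\begin{equation}\label{Equ: Small}
    \Big|F(xc)-F(x)-\frac{\psi(c)}m\Big|\le\frac Dm\qquad\text{for all }x\in A,\ c\in G_1.
\end{equation}

We regard the vertices and edges of the Bass-Serre tree of $\Lambda$ as left cosets of $A$, $W$ and $G_1$. Consider the ordered pairs $(e,e')$ of distinct edges which meet at a coset of $W$. Since $G_1$ is malnormal in $W$, the group $\Lambda$ acts freely on these pairs. So we can choose elements $\lambda(e,e')\in e$ in a $\Lambda$-equivariant way.

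Let $\gamma,\gamma'\in\Lambda$, and let $e_1,e_1',\dots,e_n,e_n'$ be the successive edges of the geodesic from $\gamma A$ to $\gamma'A$. The \textit{route} from $\gamma$ to $\gamma'$ is the sequence
$$\gamma,\ \lambda(e_1,e_1'),\ \lambda(e_1',e_1),\ \dots,\ \lambda(e_n,e_n'),\ \lambda(e_n',e_n),\ \gamma'.$$
Its steps $(x,y)$ lie alternately in a coset of $A$ and in a coset of $W$. Give them the weights $F(x^{-1}y)$ and $\psi(x^{-1}y)/m$, respectively. Let $\theta(\gamma,\gamma')$ be the total weight. The function $\theta$ is $\Lambda$-invariant and antisymmetric, and $\theta(1,x)=F(x)$ for $x\in A$.

\begin{claim}
For any $\gamma_1,\gamma_2,\gamma_3\in\Lambda$, the sum $\Sigma:=\theta(\gamma_1,\gamma_2)+\theta(\gamma_2,\gamma_3)+\theta(\gamma_3,\gamma_1)$ satisfies $|\Sigma|\le D/2$.
\end{claim}
\begin{proof}[Proof of Claim]
Indices are taken modulo $3$. If a geodesic starting at $\gamma_iA$ passes through a coset $\alpha$ of $A$, then the corresponding route makes one $A$-step in $\alpha$. The part of the route before this step depends only on $\gamma_i$ and $\alpha$. We call its last term the \textit{entry point} of $\gamma_i$ in $\alpha$. Consider the center of the tripod spanned by the three vertices $\gamma_iA$.

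\textbf{Case I: the center is a coset $\alpha$ of $A$.} Let $x_i$ be the entry point of $\gamma_i$ in $\alpha$. The weights between $\gamma_i$ and $x_i$ cancel in $\Sigma$. So $\Sigma=\sum_iF(x_i^{-1}x_{i+1})$, and $|\Sigma|\le D(F)\le D/2$.

\textbf{Case II: the center is a coset of $W$.} Let $\epsilon_i$ be the edge at the center which points towards $\gamma_iA$. Let $x_i$ be the entry point of $\gamma_i$ in the other endpoint of $\epsilon_i$. Denote $\lambda_{i,j}=\lambda(\epsilon_i,\epsilon_j)$ and
$$c_i:=\lambda_{i,i-1}^{-1}\lambda_{i,i+1}\in G_1,\qquad w_i:=\lambda_{i,i+1}^{-1}\lambda_{i+1,i}\in W.$$
Again the weights between $\gamma_i$ and $x_i$ cancel, and we are left with
$$\Sigma=\sum_{i}\Big(F(x_i^{-1}\lambda_{i,i+1})-F(x_i^{-1}\lambda_{i,i-1})+\frac{\psi(w_i)}m\Big).$$
By (\ref{Equ: Small}), $\Sigma$ differs from $\frac1m\sum_i(\psi(c_i)+\psi(w_i))$ by at most $3D/m$. Since $c_1w_1c_2w_2c_3w_3=1$, we obtain
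$$|\Sigma|\le\frac{3D+5D(\psi)}m\le\frac{3+5\kappa'}{m}D\le\frac D2.$$
This proves the Claim in both cases.
\end{proof}

By the Claim, $\gamma\mapsto\theta(1,\gamma)$ is a quasimorphism of defect at most $D/2$. Its composition with $\delta$ is $f$. By Fact \ref{Fact: QM} (\ref{homog}), its homogenization $\tilde\phi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroThm: Isometric}]
Let $G^{\ab}=G/[G,G]$. The group $\Gamma:=\Lambda\times G^{\ab}$ is finitely presented. We embed $G$ in it by $g\mapsto(\delta(g),g[G,G])$.

(1) Let $\phi$ be a homogeneous quasimorphism on $G$ and $\chi$ be given by Lemma \ref{Lem: Normalize}. Apply Proposition \ref{Prop: NoLoss} to $\phi-\chi$, which has the same defect as $\phi$. Add to the resulting function on the factor $\Lambda$ the homomorphism induced by $\chi$ on the factor $G^{\ab}$. This gives a homogeneous extension of $\phi$ of defect at most $D(\phi)$. The defect of an extension cannot be smaller than $D(\phi)$.

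(2) If no positive power of $g$ lies in $[G,G]$, then $g$ has infinite order in $G^{\ab}$, and both sides are infinite. Otherwise we may replace $g$ by a power and assume that $g\in[G,G]$. Then $\scl_\Gamma(g)\le\scl_G(g)$ by monotonicity. The opposite inequality follows from (1) and Fact \ref{Fact: QM} (\ref{bavard}).
\end{proof}

\section{Induced actions on hyperbolic spaces}\label{sec: Actions}

\subsection{Preliminaries of hyperbolic spaces}

Let $\Lambda$ be a group acting on a hyperbolic space $X$. An element $g$ is \textit{loxodromic} if $n\mapsto g^nx$ is a quasi-isometric embedding for some $x\in X$. A loxodromic element $g$ is \textit{WPD} if for every $\epsilon>0$ the set
$$\{\gamma\in\Lambda: d(x,\gamma x)\le\epsilon,\ d(g^nx,\gamma g^nx)\le\epsilon\}$$
is finite for all sufficiently large $n$. This condition does not depend on $x$, and it is equivalent to asking for just one $n$ for each $\epsilon$; see \cite[Section 6.1]{DGO17}. The action is \textit{acylindrical} if for every $\epsilon>0$ there are $d_\epsilon$ and $n_\epsilon$ such that, given two points at distance at least $d_\epsilon$, at most $n_\epsilon$ elements move both by at most $\epsilon$.

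\begin{fact}\label{Fact: Hyp}
\begin{enumerate}
    \item\label{osin} An element of a group is generalized loxodromic if and only if it is a loxodromic WPD element for some action on a hyperbolic space \cite[Theorem 1.4]{Osi16}.
    \item\label{kr} Let $Y'$ be obtained from a connected hyperbolic graph $Y$ by adding edges. Suppose that the geodesics of $Y$ between $Y'$-adjacent vertices have uniformly bounded diameter in $Y'$. Then $Y'$ is hyperbolic \cite[Corollary 2.4]{KR14}.
    \item\label{finite} For a hyperbolic space $X$, there is $\epsilon>0$ such that every finite group acting on $X$ has an orbit of diameter at most $\epsilon$ \cite[Lemma III.$\Gamma$.3.3]{BH99}.
\end{enumerate}
\end{fact}

\subsection{Quasi-retractions of graphs}

The next lemma induces an action from a vertex group to the whole group. At the same time, it makes prescribed subgroups bounded, so that they can serve as edge groups at the next stage.

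\begin{lemma}\label{Lem: Induce}
Let $T$ be a $(\Lambda,A)$-tree, let $A$ act on a connected graph $Y$, and let $C\ge1$. Suppose that we are given
\begin{itemize}
    \item[(i)] for each neighbor $x$ of $z_0$, a nonempty set $Y_x\subset Y$ of diameter at most $C$, such that $Y_{gx}=gY_x$ for all $g\in A$;
    \item[(ii)] a family of star systems $(P_k,N_k)$ such that each set $\bigcup_{x\in N_k}Y_x$ has diameter at most $C$.
\end{itemize}
Then $\Lambda$ acts on a connected graph $Y'$ which contains the $A$-graph $Y$ and the $\Lambda$-set of small vertices of $T$, and the following hold.
\begin{enumerate}
    \item\label{bdd} Each set $P_kN_k$ has diameter at most $1$ in $Y'$.
    \item\label{ret} There is a $C$-Lipschitz, coarsely $A$-equivariant map $\pi:Y'\to Y$ which is the identity on $Y$.
    \item\label{hyp} If $Y$ is hyperbolic, then so is $Y'$.
    \item\label{wpd} If $Y$ is hyperbolic, then every loxodromic WPD element for $A\curvearrowright Y$ is a loxodromic WPD element for $\Lambda\curvearrowright Y'$.
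\end{enumerate}
\end{lemma}
\begin{proof}
The graph $\Lambda\times_AY$ is a disjoint union of copies $\gamma Y$ of $Y$, one for each big vertex $\gamma z_0$. Add the small vertices of $T$ to it. For each $\gamma\in\Lambda$ and each neighbor $x$ of $z_0$, join $\gamma x$ to every vertex of $\gamma Y_x$. By (i), this defines a connected $\Lambda$-graph $Y^\circ$. Let $Y'$ be obtained from $Y^\circ$ by joining any two distinct vertices which lie in a common set $\gamma P_kN_k$. Then (\ref{bdd}) holds.

(\ref{ret}) Each component of $T\setminus\{z_0\}$ contains a unique neighbor $x$ of $z_0$. Choose a point of $Y_x$. Let $\pi$ send to this point all small vertices of the component and all copies of $Y$ over its big vertices. On $Y$, let $\pi$ be the identity. By (i), $d_Y(\pi(gy),g\pi(y))\le C$ for all $g\in A$ and $y\in Y'$, and the endpoints of an edge of $Y^\circ$ have images at distance at most $C$.

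It remains to consider the added edges. The set $\gamma P_kN_k$ is the set of small vertices of the subtree $Z=\gamma Z(P_k,N_k)$. If $z_0\notin Z$, then $\pi$ is constant on it. If $z_0\in Z$, then the neighbors of $z_0$ in $Z$ form a set $gN_k$ with $g\in A$. In this case $\pi(\gamma P_kN_k)$ lies in $g\bigcup_{x\in N_k}Y_x$, which has diameter at most $C$ by (ii). So $\pi$ is $C$-Lipschitz on $Y'$.

(\ref{hyp}) Let $Y^+$ be the subgraph of $Y^\circ$ spanned by $Y$ and the neighbors of $z_0$. It lies in the $1$-neighborhood of $Y$ and retracts to $Y$ by the Lipschitz map $\pi$. Hence it is quasi-isometric to $Y$ and is hyperbolic. The graph $Y^\circ$ is made of copies of $Y^+$ glued along single small vertices in the pattern of the tree $T$. A geodesic triangle in $Y^\circ$ therefore decomposes into geodesic triangles and bigons, each inside one copy. So $Y^\circ$ is hyperbolic.

Let $y,y'\in\gamma P_kN_k$. A geodesic of $Y^\circ$ from $y$ to $y'$ passes in order through the small vertices of the geodesic of $T$ from $y$ to $y'$. These vertices all belong to $\gamma P_kN_k$. By (ii), consecutive ones are at distance at most $C+2$ in $Y^\circ$. So the geodesic has diameter at most $C+3$ in $Y'$. By Fact \ref{Fact: Hyp} (\ref{kr}), $Y'$ is hyperbolic.

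(\ref{wpd}) Let $g\in A$ be a loxodromic WPD element. By (\ref{ret}), the inclusion $Y\to Y'$ is bi-Lipschitz, so $g$ is loxodromic on $Y'$. Fix $y\in Y$ and $\epsilon>0$, and take $n$ so large that $d_Y(y,g^ny)>2C\epsilon$. Suppose that $\gamma\in\Lambda$ moves both $y$ and $g^ny$ by at most $\epsilon$ in $Y'$. Then
$$d_Y(y,\pi(\gamma y))\le C\epsilon\quad\text{and}\quad d_Y(g^ny,\pi(\gamma g^ny))\le C\epsilon.$$
In particular, $\pi$ is not constant on $\gamma Y$, which forces $\gamma\in A$. So $\gamma$ is an element of $A$ moving both points by at most $C\epsilon$ in $Y$. For large $n$, there are only finitely many such elements.
\end{proof}

To specify the sets in (i), it is enough to do so for one vertex $x$ in each $A$-orbit, with $Y_x$ invariant under the stabilizer of $x$ in $A$.

\begin{proof}[Proof of Theorem \ref{IntroThm: Actions}]
Let $W$ be the group from Proposition \ref{Prop: W}. Let $G$ act on $X$, with $d(o,so)\le c$ for all $s\in S$.

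We first choose a geodesic $G$-space $\hat X\supset X$. If $X$ is hyperbolic, let $\hat X=X$. Otherwise, let $\hat X$ be the affine space of functions on $X$ at bounded distance from $d(o,\cdot)$, with the supremum metric. The map $x\mapsto d(x,\cdot)$ embeds $X$ in it isometrically and equivariantly. Let $Y^{(0)}$ be the graph with vertex set $\hat X$ in which distinct points at distance at most $1$ are adjacent. Its metric is $\lceil d\rceil$, so $Y^{(0)}$ is equivariantly quasi-isometric to $\hat X$.

For each relator $r=s_1\cdots s_\ell$ and each $j\in\Z/\ell\Z$, choose a constant speed geodesic $\sigma_j:[0,1]\to\hat X$ from $o$ to $p_jo$. In the affine case we take the straight segment. The length of $\sigma_j$ is at most $c\ell$, and $d(p_{j-1}o,p_jo)\le c$. There is a constant $c'$, independent of $r$, such that
\begin{equation}\label{Equ: Fellow}
    d(\sigma_{j-1}(\zeta),\sigma_j(\zeta))\le c'\qquad\text{for all }j\text{ and all }\zeta\in[0,1].
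\end{equation}
Indeed, we can take $c'=c$ in the affine case, and $c'=3c+\delta_X$ if the triangles of $X$ are $\delta_X$-thin.

We now apply Lemma \ref{Lem: Induce} four times.

\textbf{Step I: from $G$ to $H$.} We use the tree $T_H$ and the graph $Y^{(0)}$. Set $Y_1=Y_a=\{o\}$. If $v$ is the letter of an interior vertex of $\Delta_r$ with position $(j,i)$, set $Y_v=\{\sigma_j(i/\ell)\}$. Extend this $G$-equivariantly. Then $Y_x=\{\sigma_j(i/\ell)\}$ for the label $x$ of any vertex with position $(j,i)$, including the boundary vertices. By (\ref{Equ: Position}) and (\ref{Equ: Fellow}), the three points belonging to a tile are within $c+c'$ of each other in $\hat X$. So the star systems $(P_t,N_t)$ of Lemma \ref{Lem: TileGroup} satisfy (ii) with $C=c+c'+1$. We obtain an $H$-graph $Y^{(1)}$ which contains $H$ as a set of vertices. Each set $x_1K_t$, and hence each set $K_t$, has diameter at most $1$ in it.

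\textbf{Step II: from $H$ to $W_0$.} We use the tree $T_0$ and the graph $Y^{(1)}$. Assign the set $\{1\}\subset H$ to $o_K$ and the set $K_t\subset H$ to $q_to_K$. Let $N=\{o_K\}\cup\{q_to_K:t\in\T\}$. We have $Q_0\cap H=\{1\}$, and each generator $q_t$ sends $o_K$ into $N$. So $(Q_0,N)$ is a star system. All the assigned sets contain $1$, so their union has diameter at most $2$. We obtain a $W_0$-graph $Y^{(2)}$ in which $Q_0o_K$ has diameter at most $1$.

\textbf{Step III: from $W_0$ to $W_1$.} We use the tree $T_1$ and the graph $Y^{(2)}$. Assign the set $L_\mu o_K$ to $o_\mu$. It is invariant under $L_\mu\times\langle u_\mu\rangle$, since $u_\mu$ fixes $o_K$. Let $N=Q_0\{o_{12},o_{23},o_{13}\}$. We have $Q_1\cap W_0=Q_0$, and $Q_1$ is generated by $Q_0$ and the groups $B_\mu$, where $B_\mu$ fixes $o_\mu$. So $(Q_1,N)$ is a star system. The sets assigned to the vertices of $N$ all lie in $Q_0o_K$. We obtain a $W_1$-graph $Y^{(3)}$ in which $Q_1o_{12}$ has diameter at most $1$.

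\textbf{Step IV: from $W_1$ to $W$.} We use the tree $T_2$, the graph $Y^{(3)}$ and the empty family of star systems. Assign the set $Q_1o_{12}$ to the neighbor of $z_0$ corresponding to the vertex group $Q$. We obtain a $W$-graph $Y$.

By Lemma \ref{Lem: Induce} (\ref{ret}), the composition of the four retractions is a Lipschitz, coarsely $G$-equivariant retraction $Y\to Y^{(0)}$. Hence the $G$-equivariant map $X\to Y^{(0)}\subset Y$ is a quasi-isometric embedding, which proves (1). If $X$ is hyperbolic, then $X$ is the vertex set of $Y^{(0)}$ and so is a quasi-retract of $Y$. The rest of (2) follows from Lemma \ref{Lem: Induce} (\ref{hyp}) and (\ref{wpd}).
\end{proof}

\subsection{Universal acylindrical actions}

\begin{corollary}\label{Cor: GenLox}
Let $G$ be a finitely generated recursively presented group, and let $W$ be given by Theorem \ref{IntroThm: Actions} for a finite generating set. Then an element of $G$ is generalized loxodromic in $G$ if and only if it is generalized loxodromic in $W$.
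\end{corollary}
\begin{proof}
``$\Rightarrow$'' follows from Theorem \ref{IntroThm: Actions} (2) and Fact \ref{Fact: Hyp} (\ref{osin}). For ``$\Leftarrow$'', restrict an acylindrical action of $W$ to $G$.
\end{proof}

For Theorem \ref{IntroThm: Universal}, it is simplest to start from an infinitely generated group. The group $G$ below, and the obstruction that it carries, go back to Osin \cite[Section 6]{Osi16}.

\begin{proof}[Proof of Theorem \ref{IntroThm: Universal}]
Let
$$G=\langle b_n,c_n\ (n\ge2)\mid c_n^n=[b_n,c_n]=1\ (n\ge2)\rangle$$
be the free product of the groups $\Z\times\Z/n\Z$. Let $W$ be the finitely presented group given by Theorem \ref{IntroThm: Actions} for this presentation.

\begin{claim}
Each $b_n$ is generalized loxodromic in $W$.
\end{claim}
\begin{proof}[Proof of Claim]
The group $G$ is an HNN extension over the finite group $\langle c_n\rangle$ with stable letter $b_n$. Let $X$ be the Bass-Serre tree. All generators other than $b_n$ fix the base vertex, so the action is $S$-bounded. The element $b_n$ is loxodromic. If an element of $G$ moves the ends of a sufficiently long segment by at most $\epsilon$, then it sends a middle edge of the segment to one of the finitely many edges of the segment. Since edge stabilizers are finite, $b_n$ is WPD. The Claim now follows from Theorem \ref{IntroThm: Actions} (2) and Fact \ref{Fact: Hyp} (\ref{osin}).
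\end{proof}

Suppose that $W$ has a universal acylindrical action on a hyperbolic space $Z$. By the Claim, every $b_n$ is loxodromic on $Z$. Let $\epsilon$ be given by Fact \ref{Fact: Hyp} (\ref{finite}), let $d_\epsilon,n_\epsilon$ be the acylindricity constants, and fix $n>\max\{1,n_\epsilon\}$. There is a point $z\in Z$ which is moved at most $\epsilon$ by every element of $\langle c_n\rangle$. Since $b_n$ commutes with $c_n$, the same is true of $b_n^kz$ for every $k$. For large $k$ we have $d(z,b_n^kz)\ge d_\epsilon$. As $\langle c_n\rangle$ has $n$ elements, this contradicts acylindricity.
\end{proof}

The two embeddings constructed in this paper are different, and the diagonal subgroup in Section \ref{sec: QM} is not malnormal. This leaves the following question.

\begin{question}
For a finitely generated recursively presented group, can a single embedding satisfy the conclusions of both Theorem \ref{IntroThm: Isometric} and Theorem \ref{IntroThm: Actions}?
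\end{question}

\begin{thebibliography}{99}

\bibitem{Abb16} C. R. Abbott, \textit{Not all finitely generated groups have universal acylindrical actions}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{ABO19} C. Abbott, S. Balasubramanya, and D. Osin, \textit{Hyperbolic structures on groups}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem{AH20} C. R. Abbott and D. Hume, \textit{The geometry of generalized loxodromic elements}, Ann. Inst. Fourier \textbf{70} (2020).

\bibitem{AHO20} C. Abbott, D. Hume, and D. Osin, \textit{Extending group actions on metric spaces}, J. Topol. Anal. \textbf{12} (2020).

\bibitem{Alo94} J. M. Alonso, \textit{Finiteness conditions on groups and quasi-isometries}, J. Pure Appl. Algebra \textbf{95} (1994).

\bibitem{Bav91} C. Bavard, \textit{Longueur stable des commutateurs}, Enseign. Math. (2) \textbf{37} (1991).

\bibitem{BH99} M. R. Bridson and A. Haefliger, \textit{Metric spaces of non-positive curvature}, Springer, 1999.

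\bibitem{BBFIPP14} M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini, and M. B. Pozzetti, \textit{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6} (2014).

\bibitem{Cal09} D. Calegari, \textit{scl}, MSJ Memoirs, vol. 20, Mathematical Society of Japan, 2009.

\bibitem{CH19} L. Chen and N. Heuer, \textit{Spectral gap of scl in graphs of groups and $3$-manifolds}, preprint, arXiv:1910.14146.

\bibitem{Cor06} Y. de Cornulier, \textit{Finitely presented wreath products and double coset decompositions}, Geom. Dedicata \textbf{122} (2006).

\bibitem{DGO17} F. Dahmani, V. Guirardel, and D. Osin, \textit{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no. 1156.

\bibitem{Heu19} N. Heuer, \textit{The full spectrum of scl on recursively presented groups}, preprint, arXiv:1909.01309.

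\bibitem{Hig61} G. Higman, \textit{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961).

\bibitem{HNN49} G. Higman, B. H. Neumann, and H. Neumann, \textit{Embedding theorems for groups}, J. London Math. Soc. \textbf{24} (1949).

\bibitem{HO13} M. Hull and D. Osin, \textit{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem{KR14} I. Kapovich and K. Rafi, \textit{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. \textbf{8} (2014).

\bibitem{Ols97} A. Yu. Olshanskii, \textit{On subgroup distortion in finitely presented groups}, Sb. Math. \textbf{188} (1997).

\bibitem{Osi16} D. Osin, \textit{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{Rol09} P. Rolli, \textit{Quasi-morphisms on free groups}, preprint, arXiv:0911.4234.

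\bibitem{Ser80} J.-P. Serre, \textit{Trees}, Springer, 1980.

\bibitem{Tao25} B. Tao, \textit{An extension theorem for quasimorphisms}, preprint, arXiv:2511.21306.

\bibitem{Wag24} F. Wagner, \textit{Malnormal subgroups of finitely presented groups}, preprint, arXiv:2404.00841.

\bibitem{Wan25}R. Wan, \textit{Quasi-retracts of groups}, arXiv preprint, 2025.

\end{thebibliography}

\end{document}
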